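\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Enu}{\exp L^\nu}
\newcommand{\bbT}{\mathbb T}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}

\begin{document}

\title{Lacunary sums and the entropy of low regularity classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{41A46, 42A55, 46E35}

\begin{abstract}
We give short proofs of the theorems of Seeger and Trebels on the
exponential integrability of functions in $B^\infty_{0,q}(\bbT)$ and on
the entropy numbers of the Kashin--Temlyakov classes. Both the upper and
the lower entropy bounds are derived from elementary properties of
lacunary sums.
\end{abstract}

\maketitle

\section{Introduction}

This note is about periodic functions of logarithmic smoothness and
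their size in exponential Orlicz spaces. On $\bbT=\bbR/\bbZ$, and for
$0<\nu<\infty$, let $\Enu$ be the Banach space with norm
\[
\|f\|_{\Enu}=\sup_{1\le p<\infty}p^{-1/\nu}\|f\|_p .
\]
To measure smoothness, fix an even function $\Phi\in C^\infty_c(-2,2)$
which equals $1$ on $[-1,1]$. Put $\phi_0=\Phi$ and
$\phi_k(s)=\Phi(2^{-k}s)-\Phi(2^{1-k}s)$ for $k\ge1$, and write
\[
L_kf(x)=\sum_{l\in\bbZ}\phi_k(l)\widehat f(l)e^{2\pi ilx}.
\]
A distribution $f$ belongs to the Besov space $B^\infty_{0,q}$ if
\[
\|f\|_{B^\infty_{0,q}}
=\Big(\sum_{k\ge0}\|L_kf\|_\infty^q\Big)^{1/q}<\infty .
\]
We shall reprove two theorems of Seeger and Trebels. The first is an
embedding.

\begin{theorem}[\cite{st}]\label{besov}
If $1<q\le2$ and $1/q+1/q'=1$, then
$B^\infty_{0,q}\hookrightarrow\exp L^{q'}$.
\end{theorem}

The second concerns the classes $LG^\gamma$, $\gamma>1/2$, of Kashin and
Temlyakov \cite{kt}, which consist of the $f\in L^1(\bbT)$ with
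\[
\|f\|_{LG^\gamma}=\sup_{k\ge0}\,(1+k)^\gamma\|L_kf\|_\infty<\infty .
\]
For $Y\hookrightarrow X$, the \emph{entropy number} $e_n(Y,X)$ is the
infimum of those $\varepsilon$ for which the unit ball of $Y$ lies in a
union of $2^{n-1}$ balls of $X$ of radius $\varepsilon$. These numbers
are nonincreasing in $n$, and they tend to zero exactly when the
embedding is compact. By \cite{kt}, for $\gamma>1$,
\begin{equation}\label{KT}
e_n(LG^\gamma,L^p)\approx
\begin{cases}
(\log n)^{1/2-\gamma},&1\le p<\infty,\\
(\log n)^{1-\gamma},&p=\infty.
\end{cases}
\end{equation}
Belinsky and Trebels \cite{bt} used the scale $\Enu$ to pass between
these two rates. They found the exact order for $\nu\le1$, and came
within a power of $\log\log n$ of it for $\nu\ge2$. The complete answer
is the main result of \cite{st}.

\begin{theorem}[\cite{st}]\label{main}
In each of the following cases $LG^\gamma$ is compactly embedded in
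$\Enu$, and the stated equivalence holds for $n\ge2$.

(i) If $0<\nu<2$ and $\gamma>1/2$, then
\[
e_n(LG^\gamma,\Enu)\approx(\log n)^{1/2-\gamma}.
\]

(ii) If $\nu\ge2$ and $\gamma>1-1/\nu$, then
\[
e_n(LG^\gamma,\Enu)\approx(\log n)^{1-\gamma-1/\nu}.
\]
\end{theorem}

In \cite{st} the upper bounds are obtained by comparing the $L_k$ with
dyadic martingale differences, and then applying the good-$\lambda$
inequality of Chang, Wilson and Wolff \cite{cww}, complex interpolation
and an entropy theorem of Lorentz. The martingales serve as a substitute
for a conjecture of Pichorides on the reverse Littlewood--Paley
inequality; a recent preprint of Li and Wu \cite{lw} disproves that
conjecture. The lower bounds are quoted from \cite{kt} and \cite{bt}.
They depend on Littlewood--Paley theory, on entropy estimates for sets of
trigonometric polynomials, and on a Sidon-type inequality for sums
$\sum p_k(x)\cos 4^kx$ which is proved with Riesz products (see also the
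survey \cite{rad}). Entropy numbers of related Besov classes were later
studied in \cite{sta} and \cite{rom}.

None of these tools will be needed. For the upper bounds we observe that
if only every third block $L_kf$ is kept, then any product of distinct
blocks has mean zero. Since the hypotheses control the \emph{sup norms}
of the blocks, this cancellation is enough: a single convexity
inequality then gives Theorem \ref{besov} for all $q$ at once. For the
lower bounds we use sums of the Kashin--Temlyakov type, but take all the
$p_k$ \emph{equal}. Such a sum is the product of a polynomial of low
degree and a function of short period, and its $L^p$ norms can be
estimated from below by averaging over translates.

The individual devices are classical. The convexity argument is due to
Hoeffding \cite{hoe} and, for functions whose products have mean zero,
to Azuma \cite{az}; see \cite{kar} for history and refinements.
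Splitting into sparser subsequences is familiar from lacunary series
(\cite[Ch.~V]{zyg}, \cite{pis}), and the packing of the discrete cube in
\S\ref{entropy} is the Gilbert--Varshamov argument. Our contribution is
the way they are applied to the two theorems. We prove each of them in
the form in which it is used.

{\it Notation.} The symbol $\hookrightarrow$ denotes a continuous
embedding. Positive constants $c$, $C$, and those implicit in $\approx$,
may depend on $\Phi$ and on the exponents of the spaces involved. The
\emph{frequencies} of a trigonometric polynomial $P$ are the $l$ with
$\widehat P(l)\neq0$, and its \emph{degree} is the largest such $|l|$.

{\it This paper.} Section \ref{embedding} contains the proof of Theorem
\ref{besov}. Both halves of Theorem \ref{main} are proved in
\S\ref{entropy}.

\section{Exponential integrability of the dyadic sums}\label{embedding}

A finite family $\{g_k\}$ of bounded real functions on $\bbT$ is called
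\emph{multiplicative} if $\int_\bbT\prod_{k\in J}g_k=0$ for each
nonempty set $J$ of indices.

\begin{lemma}\label{azuma}
If $\{g_k\}$ is multiplicative and $1<q\le2$, then
\[
\Big\|\sum_kg_k\Big\|_{\exp L^{q'}}
\le2\Big(\sum_k\|g_k\|_\infty^q\Big)^{1/q}.
\]
\end{lemma}

\begin{proof}
Let $g=\sum g_k$ and $a_k=\|g_k\|_\infty$. We may assume that all
$a_k>0$ and that $\sum a_k^q=1$. For real $t$, the convex function
$y\mapsto e^{ty}$ lies below its chord on $[-a_k,a_k]$, so
\[
e^{tg_k}\le\cosh(ta_k)+\frac{\sinh(ta_k)}{a_k}\,g_k .
\]
Multiply these inequalities, expand and integrate. Only the constant
term survives, and since
$\cosh s\le\min\{e^{|s|},e^{s^2}\}\le e^{|s|^q}$ we get
\[
\int_\bbT e^{tg}\le\prod_k\cosh(ta_k)\le e^{|t|^q}.
\]
Given $p\ge1$, use $y\le e^{y-1}$ with $y=p^{-1/q'}|g|$, and then the
last estimate with $t=\pm p^{1/q}$. This yields
\[
\int_\bbT\big(p^{-1/q'}|g|\big)^p
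\le e^{-p}\int_\bbT e^{p^{1/q}|g|}\le2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{besov}]
Let $f\in B^\infty_{0,q}$. We claim that for every set $I$ of
nonnegative integers
\begin{equation}\label{key}
\Big\|\sum_{k\in I}L_kf\Big\|_{\exp L^{q'}}
\le13\Big(\sum_{k\in I}\|L_kf\|_\infty^q\Big)^{1/q}.
\end{equation}
Suppose first that $I$ is finite. For $k\ge1$,
\begin{equation}\label{supp}
\phi_k(l)=0\quad\text{unless}\quad 2^{k-1}<|l|<2^{k+1},
\end{equation}
so the frequencies of $\operatorname{Re}L_kf$ lie in this symmetric
range. Consider a product of functions $\operatorname{Re}L_kf$ whose
indices are positive, distinct and congruent modulo $3$. If $k$ is the
largest index, the frequencies of the corresponding factor exceed
$2^{k-1}$ in modulus. The product of the other factors has degree at
most
\[
\sum_{j\ge1}2^{k-3j+1}=\tfrac17\,2^{k+1}<2^{k-1}.
\]
Hence the whole product has mean zero. The same holds for imaginary
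parts. The terms with $k\ge1$ therefore split into six multiplicative
families. Apply Lemma \ref{azuma} to each of them, and bound the term
$k=0$, if present, by its sup norm. This gives \eqref{key}.

For infinite $I$, the finite case shows that the series is Cauchy in
$\exp L^{q'}$, and \eqref{key} follows in the limit. As
$f=\sum_{k\ge0}L_kf$ in the sense of distributions, the theorem is
proved.
\end{proof}

\section{Entropy bounds for the classes $LG^\gamma$}\label{entropy}

We treat the two cases of Theorem \ref{main} together. Define
$q\in(1,2]$ and $a$ by
\[
\frac1q=\max\Big\{\frac12,\,1-\frac1\nu\Big\},\qquad a=\gamma-\frac1q,
\]
and write $e_n=e_n(LG^\gamma,\Enu)$. The hypothesis is then $a>0$, and
we have to show that $e_n\approx(\log n)^{-a}$.

\begin{proposition}\label{upper}
We have $LG^\gamma\hookrightarrow\Enu$, and $e_n\le C(\log n)^{-a}$ for
$n\ge2$. In particular the embedding is compact.
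\end{proposition}

\begin{proof}
Let $\|f\|_{LG^\gamma}\le1$ and $S_mf=\sum_{k\le m}L_kf$, $m\ge1$. Since
$\nu\le q'$ and $\gamma q>1$, inequality \eqref{key} gives
\begin{equation}\label{approx}
\|S_mf\|_{\Enu}\le C_0,\qquad\|f-S_mf\|_{\Enu}\le C_0m^{-a}.
\end{equation}
Thus the embedding is continuous and $e_1<\infty$.

In a normed space of real dimension $d$, a ball of radius $R$ can be
covered by at most $(1+2/\delta)^d$ balls of radius $\delta R$. Indeed,
take a maximal $\delta R$-separated subset and compare volumes: the open
balls of radius $\delta R/2$ about its points are disjoint and lie in a
ball of radius $R+\delta R/2$. We apply this, with $R=C_0$ and
$\delta=2^{-m}$, to the polynomials of degree less than $2^{m+1}$. This
space contains $S_mf$ and has $d\le2^{m+3}$. By \eqref{approx}, the unit
ball of $LG^\gamma$ is covered by at most $2^{(m+2)2^{m+3}}$ balls of
radius $C_0(2^{-m}+m^{-a})$. For $m\ge7$ we have $(m+2)2^{m+3}<4^m$, and
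so $e_{4^m}\le Cm^{-a}$. The bound for all $n\ge2$ follows by
monotonicity.
\end{proof}

For the lower bound we use the fact that if $P$ has degree less than
$K$, then
\begin{equation}\label{quad}
\frac1K\sum_{j=0}^{K-1}P\Big(x+\frac jK\Big)=\int_\bbT P
\quad\text{for all }x,
\end{equation}
as one checks on exponentials. Let $m\ge2$, $N=2^m$, and
\[
F(x)=\Big|\frac1N\sum_{l=0}^{N-1}e^{2\pi ilx}\Big|^2,\qquad
G(x)=\sum_{k=m+1}^{2m}\cos(2\pi2^kx).
\]
The normalized Fej\'er kernel $F$ has degree less than $N$ and integral
$1/N$, so $\sum_{j=0}^{N-1}F(x-j/N)=1$ by \eqref{quad}. Also $F(0)=1$
and $F(j/N)=0$ for $0<j<N$. For $A\subset\{0,\dots,N-1\}$ the polynomial
\[
u_A(x)=\sum_{j\in A}F(x-j/N)
\]
therefore satisfies $0\le u_A\le1$ and $u_A(j/N)=\mathbf 1_A(j)$. Our
test functions are the products $u_AG$.

\begin{lemma}\label{test}
(i) For every $A$ we have $\|u_AG\|_{LG^\gamma}\le C_1m^\gamma$.

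(ii) If the symmetric difference $A\triangle B$ has at least $N/8$
elements, then
\begin{equation}\label{sep}
\|u_AG-u_BG\|_p\ge\tfrac14\|G\|_p,\qquad2\le p<\infty,
\end{equation}
and $\|u_AG-u_BG\|_{\Enu}\ge c\,m^{1/q}$.
\end{lemma}

\begin{proof}
(i) The $L_j$ are uniformly bounded on $L^\infty$, since their kernels
are the periodizations of the functions $\mathcal F^{-1}\phi_j$, whose
$L^1(\bbR)$ norms are at most $2\|\mathcal F^{-1}\Phi\|_1$. For $k>m$,
the function $u_A(x)\cos(2\pi2^kx)$ is bounded by $1$ and has its
frequencies in $2^{k-1}<|l|<2^{k+1}$. It is annihilated by $L_j$ unless
$|j-k|\le1$, cf.\ \eqref{supp}. Hence $\|L_j(u_AG)\|_\infty\le C$ for
all $j$, and $L_j(u_AG)=0$ for $j>2m+1$.

(ii) Let $v=u_A-u_B$. Then $v^2$ has degree less than $2N$ and equals
$1$ at the points $j/N$, $j\in A\triangle B$. By \eqref{quad}, for every
$x$,
\[
\frac1{2N}\sum_{j=0}^{2N-1}v\Big(x+\frac j{2N}\Big)^2
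=\frac1{2N}\sum_{j=0}^{2N-1}v\Big(\frac j{2N}\Big)^2\ge\frac1{16}.
\]
Now $G$ has period $1/(2N)$. Using this and then Jensen's inequality, we
find for $p\ge2$
\[
\int_\bbT|vG|^p
=\int_\bbT|G(x)|^p\,\frac1{2N}\sum_{j=0}^{2N-1}
\Big|v\Big(x+\frac j{2N}\Big)\Big|^p\,dx
\ge4^{-p}\int_\bbT|G|^p,
\]
which is \eqref{sep}. By orthogonality $\|G\|_2=(m/2)^{1/2}$. Moreover
$G(x)\ge m/2$ for $|x|\le4^{-m}/6$, so that
\[
\|G\|_m\ge\frac m2\Big(\frac{4^{-m}}3\Big)^{1/m}\ge\frac m{16}.
\]
Taking $p=2$ and $p=m$ in \eqref{sep} we obtain
\[
\|vG\|_{\Enu}\ge c\max\{m^{1/2},m^{1-1/\nu}\}=c\,m^{1/q}.\qedhere
\]
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem \ref{main}]
Given $n\ge2$, let $m=\lceil\log_2n\rceil+2$, so that $N\ge4n$. Choose a
maximal family $\mathcal A$ of subsets of $\{0,\dots,N-1\}$ such that
$|A\triangle B|\ge N/8$ for any two distinct members. For fixed $A$, the
number of sets $B$ with $|A\triangle B|<N/8$ is at most
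\[
\sum_B4^{N/8-|A\triangle B|}=2^{N/4}(5/4)^N\le2^{3N/4}.
\]
By maximality each of the $2^N$ subsets is counted in this way for some
$A\in\mathcal A$. Hence $|\mathcal A|\ge2^{N/4}\ge2^n$.

By Lemma \ref{test}, the functions $C_1^{-1}m^{-\gamma}u_AG$,
$A\in\mathcal A$, lie in the unit ball of $LG^\gamma$, and their mutual
distances in $\Enu$ are at least $c\,m^{-a}$. In any covering by
$2^{n-1}$ balls, one ball contains two of them. Thus
$e_n\ge\frac c2m^{-a}\ge c'(\log n)^{-a}$. Together with Proposition
\ref{upper} this proves the theorem.
\end{proof}

{\it Remark:} The same arguments prove \eqref{KT}. The upper bound for
$p<\infty$ follows from $\exp L^2\hookrightarrow L^p$. For $p=\infty$
the triangle inequality gives the analogue of \eqref{approx} with
$a=\gamma-1$, and the covering argument is unchanged. The lower bounds
for $2\le p\le\infty$ follow from \eqref{sep}, with $p=2$ or
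$p\to\infty$, since $\|G\|_\infty=m$. For $1\le p<2$ let
$h=(u_A-u_B)G$, with $A$, $B$ as in Lemma \ref{test}(ii). The terms of
$G$ form a multiplicative family, so $\|h\|_4\le\|G\|_4\le C\sqrt m$ by
Lemma \ref{azuma}. H\"older's inequality
$\|h\|_2^3\le\|h\|_1\|h\|_4^2$ then gives the required separation
$\|h\|_1\ge c\sqrt m$.

\end{document}
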